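# Gaussian, tempered stable and stable limit laws for random walks on slow and cooling exclusion processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a random walk on $\mathbb Z$ driven by the symmetric exclusion process with small jump rate $\gamma$. The walk in the frozen medium is assumed transient, with Kesten–Kozlov–Spitzer exponent $s>0$. For $\gamma=0$ and $s<2$ its limit laws are anomalous, whereas for small $\gamma>0$ it is known to be ballistic and diffusive. We determine how the first behavior turns into the second. For every $s>0$ we find the sharp asymptotics of the speed and of the diffusion constant as $\gamma\to0$. For $s<2$ we identify the scaling limit on the crossover scale. It is governed by a tempered stable Lévy process, whose Lévy measure is expressed through two exclusion processes with step initial data. Finally, for $s\in(1,2)$ and a jump rate decaying like $t^{-a}$, we prove a transition from Gaussian to $s$-stable fluctuations at $a=1/s$, with a tempered stable law at criticality. This trichotomy was known for media that are resampled globally and independently. Here it is obtained for a local, conservative and slowly mixing dynamics.

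## 1. Context and overview

**From resetting to local dynamics.** A transient one-dimensional Random Walk in Random Environment (RWRE) is delayed by traps whose holding times have a power tail of index $s$. The speed vanishes for $s\le1$ [19], and the fluctuations are non-Gaussian for $s<2$ [15]. In a slowly evolving medium traps have finite lifetimes, and a basic question is what remains of these anomalies.

Random Walks in Cooling Random Environments (RWCRE) [4] address this question in a simplified setting. The whole medium is resampled at prescribed times, so the walk is a sum of independent static pieces. In a medium given by a particle system there is no such decomposition. A trap changes shape while the walk is inside it, and the time to escape is not a functional of a static RWRE. We treat the standard example of such a medium, the symmetric exclusion process.

**State of the art: global resampling.** Limit laws for RWCRE are obtained in [1, 3, 4, 8] and surveyed in [2]. Our starting point is the work of Avena, da Costa and Peterson [3]. For $s\in(1,2)$ and polynomial cooling, they prove a transition from Gaussian to stable limits through a generalized tempered stable law. Martin and Nagel [17] study how the speed and the diffusivity depend on the rate of global resampling.

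**State of the art: exclusion dynamics.** In simulations with small $\gamma$, Avena and Thomann [6] observed non-diffusive fluctuations. Huveneers and Simenhaus [12] then proved, for a discrete-time walk, that static transience implies a positive speed and a central limit theorem for all small $\gamma>0$. Non-perturbative laws of large numbers and central limit theorems followed in [11, 7]. These results concern a fixed $\gamma$ and infinite time. They give neither the size of the speed and of the variance as $\gamma\to0$, nor the passage from the static limit laws to the Gaussian one.

**New results at a glance.** Theorem 1 gives the asymptotics of the speed and of the variance for every $s>0$. Theorem 2 identifies the crossover process. Theorem 3 proves the trichotomy for a cooling exclusion process. All three rest on Theorem 4, which gives the tail of the regeneration time uniformly in $\gamma$. The results are annealed, and the recurrent case is not treated.

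The main observation is that an exchange of two particles changes the potential at a single site. The explicit harmonic functions and Green functions of the static walk therefore remain Lyapunov functions for the joint process, up to a factor $e^{C\gamma t}$, whatever the size of the trap.

Several tools are borrowed. Regeneration times go back to [20], and versions for exclusion appear in [5, 12]. Multi-scale proofs of ballisticity appear in [11, 12]. The description of a static trap by one sum around its bottom and one around its top is due to Enriquez, Sabot and Zindy [9]. The change of measure (6.1) is of the type used by Siegmund and Yakir [18].

**Structure of the paper.** Section 2 defines the model and the limit laws, and Section 3 states the results. Section 4 constructs regeneration times uniformly in the rate. Sections 5 and 6 treat the escape from a trap and the statistics of deep traps. Sections 7 and 8 prove the theorems. Appendix A lists the classical facts that are used.

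## 2. Setting and background

### 2.1 The static environment

Let $\alpha$ be a probability law on $[\kappa,1-\kappa]$, where $\kappa>0$. Write $\langle\cdot\rangle$ for its expectation and $\rho=(1-\omega)/\omega$. We assume throughout that
$$\langle\log\rho\rangle<0,\qquad \langle\rho^s\rangle=1\quad\text{for some }s>0. \tag{2.1}$$
Put $\tilde\alpha(d\omega)=\rho^s\alpha(d\omega)$ and $m=\langle\rho^s\log\rho\rangle>0$. Let $d$ be the largest number such that $\log\rho\in d\mathbb Z$ almost surely, with $d=0$ if there is none. The model simulated in [6] has $d>0$. For $s>1$ the static speed is $v_0=(1-\langle\rho\rangle)/(1+\langle\rho\rangle)$ [19].

### 2.2 Exclusion dynamics and cooling

A *rate function* is a continuous function $\gamma$ on $[0,\infty)$ that is either strictly positive or identically zero. We set $G(t)=\int_0^t\gamma(r)\,dr$.

Each site of $\mathbb Z$ holds one particle, and the particles carry i.i.d. labels of law $\alpha$. The bond $\{x,x+1\}$, called bond $x$, rings at rate $\gamma(t)$, and its two particles are then exchanged. Let $\omega_t(x)$ be the label at $x$ at time $t$, and $\rho_t(x)$ the corresponding ratio. Each $\omega_t$ has law $\alpha^{\mathbb Z}$. When $\alpha$ has two atoms, this is the stationary simple symmetric exclusion process.

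Each site also has a rate-one Poisson clock with uniform marks. When the clock at its position rings, the walk $X$ steps right if the mark is at most the label there, and left otherwise. Its generator at time $t$ is
$$L_tg(x)=\omega_t(x)\big[g(x+1)-g(x)-\rho_t(x)\big(g(x)-g(x-1)\big)\big].$$
This construction couples the walks from all space-time points, and it is monotone in the labels.

We write $\mathbb P$ for the annealed law with $X_0=0$, and $T_n$ for the hitting time of $n$. The *reflected walk* always steps right from $0$. Its hitting times satisfy $\hat T_n\le T_n$.

The *potential* satisfies $V_0(0)=0$ and $V_t(x)-V_t(x-1)=\log\rho_t(x)$. We normalize it in time so that
$$\text{a ring of bond }x\text{ changes only }V(x),\text{ by at most } b:=2\log\tfrac{1-\kappa}{\kappa}. \tag{2.2}$$

### 2.3 Relevant distributions

Take two independent rate-one exclusion processes with independent initial labels. The first has law $\alpha$ on sites $\le0$ and $\tilde\alpha$ on sites $>0$, so its potential $V^-$ is a valley. The second has the two laws interchanged, so its potential $V^+$ is a ridge. Define the almost surely finite quantities
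$$\mathcal W(r)=2\sum_{z,y\in\mathbb Z}e^{V^+_r(y)-V^-_r(z)},\qquad \mathcal Z=\sum_{z,y\in\mathbb Z}e^{s(V^+_0(y)-V^-_0(z))},\qquad J(u)=\int_0^1\frac{dr}{\mathcal W(ur)}.$$

**Definition 1 (Tempering function).** Let $\lambda$ be Lebesgue measure if $d=0$, and $d$ times counting measure on $d\mathbb Z$ otherwise. For $u\ge0$ and $\theta\in\mathbb R$, set
$$\Phi(u,\theta)=\frac1m\,\mathbb E\Big[\frac1{\mathcal Z}\int e^{-s(h-\theta)}\exp\big(-e^{\theta-h}J(u)\big)\,\lambda(dh)\Big].$$

The function $\Phi$ is strictly positive. If $d>0$ it is $d$-periodic in $\theta$. If $d=0$ it reduces to
$$\Phi(u)=\frac{\Gamma(s)}m\,\mathbb E\big[J(u)^{-s}/\mathcal Z\big].$$
In both cases the average of $\Phi(0,\cdot)$ is $K_0=\Gamma(s)m^{-1}\mathbb E[\mathcal W(0)^s/\mathcal Z]$. For $s=1$ this equals $2/m$. Set
$$\Pi_\gamma(u)=u^{-s}\,\Phi\big(u,\log(u/\gamma)\big),\qquad M_k=\int_0^\infty ku^{k-1}\Pi_\gamma(u)\,du\quad(k>s).$$
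These quantities do not depend on $\gamma$ if $d=0$, and they are $d$-periodic in $\log\gamma$ otherwise. By Theorem 4 below, each $M_k$ is bounded away from $0$ and $\infty$.

For a non-increasing function $\Pi$ with $\int_0^\infty(1\wedge u)\Pi(u)\,du<\infty$, let $Y^\Pi$ be the mean-zero Lévy process with
$$\mathbb E\, e^{i\xi Y^\Pi_x}=\exp\Big(x\int_0^\infty i\xi\,(e^{i\xi u}-1)\,\Pi(u)\,du\Big).$$
Its jumps are positive, and its Lévy measure gives mass $\Pi(u)$ to $(u,\infty)$. We call it *tempered stable* if $u^s\Pi(u)$ has a positive limit at $0$ and decays faster than every power at infinity. For $d>0$ we obtain the log-periodic, or semistable, analogue.

## 3. Results

In the following statements $\gamma_0>0$ is a constant that depends only on $\alpha$.

**Theorem 1 (Speed and diffusivity of the walk on slow exclusion).** *For constant $\gamma\in(0,\gamma_0]$, we have $X_t/t\to v(\gamma)>0$ almost surely and $(X_t-v(\gamma)t)/\sqrt t\Rightarrow\mathcal N(0,\sigma^2(\gamma))$. As $\gamma\to0$:*

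| | $v(\gamma)$ | $\sigma^2(\gamma)$ |
|---|---|---|
| $0<s<1$ | $\sim M_1^{-1}\gamma^{1-s}$ | $\sim M_2M_1^{-3}\gamma^{1-2s}$ |
| $s=1$ | $\sim m/(2\log(1/\gamma))$ | $\sim M_2\,v(\gamma)^3\gamma^{-1}$ |
| $1<s<2$ | $\to v_0$ | $\sim M_2\,v_0^3\,\gamma^{s-2}$ |
| $s=2$ | $\to v_0$ | $\sim 2K_0v_0^3\log(1/\gamma)$ |
| $s>2$ | $\to v_0$ | $\to$ the static variance |

The first sentence is the analogue in our setting of [12, Theorem 2]. The contribution here is the table.

**Theorem 2 (The crossover process).** *Let $s\in(0,2)$ and let the constant rate $\gamma$ tend to $0$. If $d>0$, keep $\log\gamma$ fixed modulo $d$. Write $\Pi=\Pi_\gamma$ and $v=v(\gamma)$.*

- *If $s<1$, then $\big(\gamma^sX_{t/\gamma}\big)_{t\ge0}$ converges in law, locally uniformly, to the inverse of the driftless subordinator $x\mapsto Y^\Pi_x+M_1x$.*
- *If $1\le s<2$, then, in the sense of finite-dimensional distributions,*
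$$\Big(\frac\gamma v\big(X_{x\gamma^{-s}/v}-x\gamma^{-s}\big)\Big)_{x>0}\Longrightarrow\big(-Y^\Pi_x\big)_{x>0}.$$

**Remark 1 (The simulations).** The diffusion constant diverges exactly for $s\in(1/2,2]$ and vanishes exactly for $s<1/2$. These are the superdiffusive and subdiffusive regions of the static phase diagram. For $s\in(1,2)$ the crossover takes a time of order $\gamma^{-s}$, much longer than the relaxation time $\gamma^{-1}$. This offers an explanation of the anomalous exponents seen in [6] that is consistent with [12].

**Theorem 3 (Trichotomy for a cooling exclusion process).** *Let $s\in(1,2)$ and $d=0$. Let $\gamma(t)=A(t_0+t)^{-a}$ with $a,A,t_0>0$ and $\gamma(0)\le\gamma_0$. Put $\bar X_t=X_t-\int_0^tv(\gamma(r))\,dr$.*

- **(Normal)** *If $a<1/s$, then $\bar X_t/(Bt^\beta)\Rightarrow\mathcal N(0,1)$, where*
$$\beta=\frac{1+a(2-s)}2,\qquad B^2=\frac{M_2v_0^3A^{s-2}}{2\beta}.$$
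- **(Critical)** *If $a=1/s$, then $\bar X_t/t^{1/s}\Rightarrow-v_0Y_1^{\Pi}$, with the tempered stable tail*
$$\Pi(u)=v_0u^{-s}\int_0^1\Phi(Aur^{-1/s})\,dr.$$
- **(Stable)** *If $a>1/s$, the same convergence holds with $\Pi(u)=v_0K_0u^{-s}$. This is the stable limit law of the static walk.*

**Remark 2 (Comparison with RWCRE).** With cooling increments of order $k^{a'}$, the medium at time $t$ has a lifetime of order $t^{a}$, where $a=a'/(a'+1)$. Under this correspondence the critical point and the exponent $\beta$ agree with those of [3, Theorem 1]. The critical laws differ: the Lévy measure has bounded support in [3] and unbounded support here.

Section 4 cuts the trajectory into regeneration blocks. Let $Q^\gamma$ be the law of the length $\ell$ and the duration $\tau$ of a block. We use the same symbol for its expectation, and put
$$\mu=Q^\gamma[\ell],\qquad \nu_\gamma(t)=Q^\gamma(\tau>t)/\mu.$$

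**Theorem 4 (Uniform tail of the regeneration time).** *For every $K$ there is $C_K$ such that, for all constant $\gamma\in[0,\gamma_0]$ and all $t>0$,*
$$\nu_\gamma(t)\le C_K\,t^{-s}(1+\gamma t)^{-K}. \tag{3.1}$$
*The function $\Phi$ is continuous and satisfies $\Phi(u,\theta)\le C_K(1+u)^{-K}$. Moreover,*
$$\lim_{t\to\infty}\ \sup_{0\le\gamma\le\gamma_0}\big|t^s\nu_\gamma(t)-\Phi(\gamma t,\log t)\big|=0. \tag{3.2}$$

In the proofs, $c$ and $C$ are positive constants that do not depend on the rate function. We write $O(n^{-\infty})$ for a quantity that is $O(n^{-K})$ for every $K$, uniformly over rate functions bounded by $\gamma_0$.

## 4. Proofs: regeneration uniformly in the rate

### 4.1 Backtracking and ballisticity

The next two lemmas use only ellipticity and $\langle\log\rho\rangle<0$. Let $\mathrm{Back}(y,n)$ be the event that the walk visits $y$, and later visits $y-n$ at a time $t$ with $G(t)\le\varepsilon_0n$.

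**Lemma 1 (No fast backtracking).** *If $\varepsilon_0>0$ is small enough, then $\mathbb P(\mathrm{Back}(y,n))\le Ce^{-cn}$ for all $y$, $n$ and all rate functions.*

*Proof.* The function $f_t(x)=\sum_{z\ge x}e^{V_t(z)}$ satisfies $L_tf_t=0$. By (2.2), each of its terms is multiplied by at most $e^b$, at rate $\gamma(t)$. Put $\beta_0=e^b-1$. Given $\omega_0$, both $e^{-\beta_0G(t)}f_t(X_t)$ and $e^{-\beta_0G(t)}f_t(y)$ are then nonnegative supermartingales.

Let $t_1$ be the first visit to $y$, and $t_2$ the next visit to $y-n$. Optional stopping for the two supermartingales gives
$$\mathbb E\big[e^{-\beta_0G(t_2)}f_{t_2}(y-n);\,t_2<\infty\mid\omega_0\big]\le\mathbb E\big[e^{-\beta_0G(t_1)}f_{t_1}(y);\,t_1<\infty\mid\omega_0\big]\le f_0(y).$$
Let $c_1=|\langle\log\rho\rangle|/2$. Outside an event of probability $Ce^{-cn}$, we have $f_0(y)\le e^{V_0(y-n)-c_1n}$, and bond $y-n$ rings at most $2\varepsilon_0n$ times while $G\le\varepsilon_0n$. On $\mathrm{Back}(y,n)$ the second property implies $f_{t_2}(y-n)\ge e^{V_0(y-n)-2b\varepsilon_0n}$. Hence
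$$\mathbb P(\mathrm{Back}(y,n))\le Ce^{-cn}+e^{((\beta_0+2b)\varepsilon_0-c_1)n}.\qquad\square$$

**Lemma 2 (The walk outruns the particles).** *For every $\varepsilon>0$ there is $\gamma_0>0$ such that $\mathbb P(G(T_n)>\varepsilon n)=O(n^{-\infty})$.*

*Proof.* Rounding the labels down to a fine grid preserves $\langle\log\rho\rangle<0$ and can only increase $T_n$. We may thus assume that $\alpha$ has finite support, with smallest atom of mass $a_0$. The event concerns only times with $G\le\varepsilon n$, so we may also assume $G(\infty)=\infty$.

We use $G$ as the time variable. Bonds then ring at rate one, and the walk jumps at a deterministic rate of at least $1/\gamma_0$. This class of models is invariant under time shifts.

*Scales.* Fix an integer $v\ge2/\varepsilon$ and an even integer $w\ge\max(4v,2/\varepsilon_0)$. For a large integer $t_0$, set
$$t_{k+1}=t_k^7,\qquad u_0=2v,\qquad u_{k+1}=u_k-1/t_k,$$
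so that $u_k\ge v$ for all $k$. Write $t=t_k$.

Call $(y,r)$ *$k$-bad* if the walk started there stays in $(y-wt,y+wt)$ during $[r,r+t]$ and ends below $y+u_kt$. Call it *exceptional* if $\mathrm{Back}(y,wt)$ or $\mathrm{Back}(y+wt,wt/2)$ occurs for this walk, with time counted from $r$. A point is exceptional with probability at most $Ce^{-ct}$. From a non-exceptional point, the increment over time $t$ is at least $-wt$, and it is at least $u_kt$ unless the point is bad.

Let $p_k$ be the supremum, over the class, of the probability of being $k$-bad. We claim that $p_k\le t_k^{-30-k}$.

*Decoupling.* Take points $(y_j,r_j)$, $1\le j\le15$, with $r_{j+1}-r_j\ge2t^5$. Let $B_j$ be the set of particles in $[y_j-2wt,y_j+2wt]$ at time $r_j$. Let $E_j$ be the event that $(y_j,r_j)$ is bad and that no other particle enters $(y_j-wt,y_j+wt)$ during $[r_j,r_j+t]$. Such an entry requires $wt$ successive rings, so it has probability at most $Ce^{-ct}$.

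Given all clocks, $E_j$ depends only on the labels of $B_j$. Its conditional probability $\pi_j$ is a function of the clocks in $[r_j,r_j+t]$. Put $o_j=|B_j\cap\bigcup_{i<j}B_i|$. Fixing $o_j$ labels multiplies a probability by at most $a_0^{-o_j}$, so
$$\mathbb P\Big(\bigcap_jE_j\,\Big|\,\text{clocks}\Big)\le\prod_ja_0^{-o_j}\pi_j.$$
Given the clocks up to time $r_{j-1}+t$, (A.1) bounds the mean of $a_0^{-o_j}$ by $\exp(Ct^2t^{-5/2})\le2$. Also, $\pi_j$ is independent of the clocks before $r_j$. Integrating from $j=15$ downwards, we find that all fifteen points are bad with probability at most $(2p_k)^{15}+Ce^{-ct}$.

*Induction.* Suppose that $(0,0)$ is $(k+1)$-bad. The points $(X_{jt},jt)$ with $j<t^6$ then belong to a deterministic set of at most $t^{14}$ points. Suppose that none of them is exceptional, and that no fifteen $k$-bad ones are pairwise $2t^5$ apart in time. Then at most $28t^4$ of them are bad, and
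$$X_{t^7}\ge u_kt^7-28(2v+w)t^5\ge u_{k+1}t^7,$$
a contradiction. Hence
$$p_{k+1}\le(2t^{14}p_k)^{15}+Ct^{210}e^{-ct}.$$
This propagates the claim if $t_0$ is large. With $t_0$ fixed, ellipticity gives $p_0\to0$ as $\gamma_0\to0$, because the walk from a bad point must stay in a fixed interval. The claim follows.

*Conclusion.* Given a large $n$, choose $k$ with $vt_k\le n<vt_{k+1}$, and let $j=\lceil n/(vt_k)\rceil$. If no point $(y,it_k)$ with $0\le y<n$ and $i<j$ is bad or exceptional, the walk reaches $n$ by time $jt_k\le\varepsilon n$. This fails with probability at most $n^2(p_k+Ce^{-ct_k})=O(n^{-\infty})$. $\square$

From now on we take $\varepsilon=\min(\varepsilon_0,1)/8$ in Lemma 2. The two lemmas show that the walk hits $-n$ before $n$ with probability $O(n^{-\infty})$. By ellipticity, each $T_n$ is therefore finite, and tight uniformly in the rate function.

### 4.2 Regeneration times

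A particle is *seen* at time $t$ if it started at a negative site, or if at some time $r<t$ it was at a site $\le X_r$. Let $\mathcal F_t$ be generated by the clocks up to time $t$ and the labels of the seen particles. These data determine the walk up to time $t$ and the set of seen particles. Consequently, given $\mathcal F_{T_x}$, the unseen labels are i.i.d. with law $\alpha$ and independent of the future clocks.

A site $x\ge1$ is *fresh* if no seen particle lies in $[x,\infty)$ at time $T_x$. In that case the seen particles are exactly those to the left of $x$.

Let $\zeta_t$ be the position of the rightmost particle among those that started at negative sites. Conservation of particles gives $\zeta_t\ge-1$, and $\zeta$ jumps right at rate $\gamma(t)$. Set
$$\vartheta=\inf\{t:X_t\le\zeta_t\},\qquad D=\{\vartheta=\infty\}.$$
On $D$ the walk stays nonnegative. Up to time $\vartheta$ it does not depend on the labels that started at negative sites.

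Let $D_x$ be the event $D$ shifted to $(x,T_x)$. The *regeneration sites* $R_1<R_2<\dots$ are the fresh sites $x$ at which $D_x$ occurs. Put
$$S_k=T_{R_k},\qquad \ell_k=R_{k+1}-R_k,\qquad \tau_k=S_{k+1}-S_k.$$
For a rate function $\gamma$, let $Q^\gamma$ be the law of $(\ell,\tau)=(R_1,S_1)$ under $\mathbb P(\,\cdot\mid D)$.

**Proposition 1 (Uniform regeneration).** *If $\gamma_0$ is small enough, then*
$$\mathbb P(T_n\le\vartheta<\infty)=O(n^{-\infty}),\qquad\mathbb P(D)\ge c,\qquad\mathbb P(R_1>n)=O(n^{-\infty}). \tag{4.1}$$
*Given $(R_i,S_i)_{i\le k}$, the pair $(\ell_k,\tau_k)$ has law $Q^{\gamma(S_k+\cdot)}$. This statement and the bound on $R_1$ also hold for the reflected walk.*

*Proof.* By Lemmas 1 and 2, outside an event of probability $O(j^{-\infty})$ we have $G(T_{j+1})\le2\varepsilon j$ and $X>j/2\ge\zeta$ throughout $[T_j,T_{j+1}]$. Summing over $j\ge n$ gives the first bound.

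The static walk avoids $-1$ with some probability $q>0$. Choose $n$ with $\mathbb P(T_n\le\vartheta<\infty)\le q/4$. Decrease $\gamma_0$ so that, with probability at least $1-q/4$, no bond in $[-1,n]$ rings before the walk leaves $[0,n)$. Then $\mathbb P(D)\ge q/2$.

Define the *front* as the largest site reached so far by the walk or by a particle that was already seen. When the front advances by a step of the walk, the new site is fresh. Otherwise it advances by a ring of the bond at the front, and these rings form a Poisson process of rate $\gamma(t)$. By Lemma 2, at least $n/2$ sites of $[1,n]$ are fresh, except with probability $O(n^{-\infty})$.

Now test $D_x$ at the first fresh site, and after each failure test it at the next fresh site visited. Given the past, a test succeeds with probability at least $c$. It fails after an advance of at least $\sqrt n$ with probability $O(n^{-\infty})$. Any other failure uses up at most $\sqrt n+1$ fresh sites. Considering the first $\lfloor\sqrt n/4\rfloor$ tests gives the bound on $R_1$. The same argument applies to the reflected walk, since $\hat T_n\le T_n$.

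Finally, suppose that $x$ is fresh and $D_x$ occurs. An earlier test then succeeds if and only if it has not failed by time $T_x$. Indeed, the particles that it concerns are seen, so they lie to the left of $x$ at time $T_x$, and they stay behind the walk afterwards. Thus any event determined by $(R_i,S_i)_{i\le k}$, intersected with $\{R_k=x\}$, has the form $E\cap D_x$ with $E\in\mathcal F_{T_x}$ and $x$ fresh on $E$. After time $T_x$ the seen particles are those of the shifted process. This gives the stated conditional law. $\square$

In particular, all moments of $\ell$ are bounded uniformly in the rate. For a constant rate the blocks are i.i.d.

**Lemma 3 (Changing the rate).** *For rate functions $\gamma'\le\gamma\le\gamma_0$ and $N\ge2$,*
$$\|Q^\gamma-Q^{\gamma'}\|_{TV}\le O(N^{-\infty})+CN\,\mathbb E^\gamma\Big[1\wedge\int_0^{\hat T_N}(\gamma-\gamma')(r)\,dr\Big].$$
*In particular, $Q^\gamma\to Q^0$ in total variation as the constant rate $\gamma$ tends to $0$.*

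*Proof.* Obtain the $\gamma$-system from the $\gamma'$-system by adding independent rings. By compensation, the last term bounds the probability that an added ring occurs at a bond of $[-N,2N]$ before $\hat T_N$.

Suppose that this does not happen. Discrepancies enter from outside $[-N,2N]$ only by successive rings. By Lemma 2, except with probability $O(N^{-\infty})$, the two systems have the same particles in $[-N/2,3N/2]$ until $\hat T_N$, and the front stays below $3N/2$. The reflected walks, the fresh sites and the failures of the tests then agree up to time $\hat T_N$.

By (4.1), these data determine $D$, and $(R_1,S_1)$ on $D$, outside an event of probability $O(N^{-\infty})$. The bound follows because $\mathbb P(D)\ge c$. For the last assertion, let $\gamma\to0$ and then $N\to\infty$. $\square$

## 5. Proofs: escape from an evolving trap

In Sections 5–7 the rate $\gamma$ is constant, $N\ge2$, $X$ is the reflected walk, and $T=\hat T_N$.

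For $0\le z\le y<N$ let $w(z,y)=e^{V(y)-V(z)}/\omega(z)$, with the convention $\omega(0)=1$. For $z\ge1$ this equals $e^{V(y)-V(z)}+e^{V(y)-V(z-1)}$. The Green operator of the frozen walk is
$$\mathcal Gg(x)=\sum_{y=x}^{N-1}\sum_{z=0}^yw(z,y)g(z).$$
It satisfies $L\mathcal Gg=-g$ on $[0,N)$ and $\mathcal Gg(N)=0$. Define
$$\varphi=\mathcal G1,\qquad W=\varphi(0)=N+2\sum_{0\le z<y<N}e^{V(y)-V(z)},\qquad\bar\varphi=W-\varphi,\qquad U=\mathcal G\bar\varphi(0).$$
A subscript $t$ means evaluation at $V_t$. Thus $W_t$ is the mean crossing time of the medium frozen at time $t$.

Each $w(z,y)$ has $s$-th moment at most $\kappa^{-s}$. The quantity $U$ is a sum of products $w(z',y')w(z,y)$ with $y'<z$, and the two factors are independent. Markov's inequality therefore gives
$$\mathbb P(W>x)+\mathbb P(U>x)\le N^Cx^{-s}. \tag{5.1}$$

The next lemma says that the walk escapes at instantaneous rate $1/W_t$. Put $\mathcal A_t=\int_0^tdr/W_r$.

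**Lemma 4 (Escape rate).** *Fix $u_0$ and suppose that $\gamma t\le u_0$. Constants may depend on $u_0$, but the exponents of $N$ and $t$ do not.*

(a) *For every integer $p\ge1$ and every starting point in $[0,N]$,*
$$\mathbb P(T>t\mid\omega_0)+\mathbb E[e^{-\mathcal A_t}\mid\omega_0]\le C_p(W_0/t)^p.$$

(b) *For the walk started at $0$ and $t\ge1$,*
$$\int_{t/2}^{2t}\big|\mathbb P(T>r)-\mathbb Ee^{-\mathcal A_r}\big|\,dr\le CN^Ct^{1-s-c}.$$

*Proof.* Let $V^j$ denote the potential after a ring of bond $j$. Call a positive function $F$ *$C$-tame* if
$$\sum_j|\log F(V^j)-\log F(V)|\le C\quad\text{for all }V.$$
This implies $\sum_j|F(V^j)-F(V)|\le e^CF(V)$. Hence a sum of any number of $C$-tame functions is $e^{2C}$-tame. Products and quotients of two $C$-tame functions are $2C$-tame.

By (2.2), $e^{V(y)-V(z)}$ is $2b$-tame. So each of $W$, $\varphi(x)$ and $\bar\varphi(x)$ is either identically zero or tame, with a constant independent of $N$ and $x$.

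Let $F$ be tame, let $g$ be $1$ or $\bar\varphi$, and set $\psi=F\,\mathcal Gg$. The generator of $(X,V)$ applied to $\psi$ is at most $-Fg+C\gamma\psi$. Dynkin's formula for $e^{-C\gamma r}\psi$ and for $e^{-C\gamma r}F$ gives
$$\mathbb E\Big[\int_0^{T\wedge 2t}F_r\,g_r(X_r)\,dr\,\Big|\,\omega_0\Big]\le CF_0\,(\mathcal Gg)_0(0),\qquad\sup_{r\le 2t}\mathbb E[F_r\mid\omega_0]\le CF_0. \tag{5.2}$$

(a) Let $q_j(r)=\mathbb E[W_r^j;T>r\mid\omega_0]$. Apply the Markov property at time $r$, and (5.2) with $F=W^{j-1}$ and $g=1$. This gives $\int_r^tq_{j-1}\le C_jq_j(r)$. Since $q_0$ is non-increasing, iteration yields $t^pq_0(t)\le C_pW_0^p$.

By Jensen's inequality,
$$e^{-\mathcal A_t}\le p!\,\mathcal A_t^{-p}\le p!\,t^{-p-1}\int_0^tW_r^p\,dr.$$
The second bound in (5.2) completes the proof of (a).

(b) Let $P^\omega$ be the law of the walk given the whole trajectory of the environment. Set
$$P(r)=P^\omega(T>r),\qquad h(r)=E^\omega\big[\varphi_r(X_{r\wedge T})/W_r\big],$$
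$$\Delta(r)=P(r)-h(r)=E^\omega\big[\bar\varphi_r(X_r)/W_r;\,T>r\big].$$
Then $h(0)=1$, and $h'=-P/W=-h/W-\Delta/W$ between rings. Variation of constants gives
$$|P(r)-e^{-\mathcal A_r}|\le\Delta(r)+\int_0^r\frac{\Delta}{W}+\sum_{r'\le r}|h(r')-h(r'-)|.$$
At a ring, $\varphi(x)/W$ and $\bar\varphi(x)/W$ change by opposite amounts, and the latter is tame or zero. So the last sum has conditional mean at most $C\gamma\,\mathbb E[\int_0^r\Delta\mid\omega_0]$. Now apply (5.2) with $g=\bar\varphi$, and with $F=1/W$ and $F=1/W^2$. We obtain
$$\mathbb E\Big[\int_0^{2t}|P(r)-e^{-\mathcal A_r}|\,dr\,\Big|\,\omega_0\Big]\le C\,\frac{U_0}{W_0}\Big(1+\frac t{W_0}\Big). \tag{5.3}$$

Let $\eta=1/(4s+8)$, and split according to the initial environment.

- On $\{W_0\le t^{1-\eta}\}$, part (a) bounds the contribution to (b) by any negative power of $t$.
- By (5.1), the event $\{U_0>t^{3/2}\}$ contributes at most $N^Ct^{1-3s/2}$.
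- By (5.3) and (5.1), the rest contributes at most $Ct^{1/2+2\eta}N^Ct^{-s(1-\eta)}=CN^Ct^{3/4-s}$. $\square$

## 6. Proofs: statistics of deep traps

### 6.1 A single trap

Consider the terms $e^{V_0(y)-V_0(z)}$ with $0\le z<y<N$. Let $Z^*$ be the largest of them, and $Z^{(s)}$ the sum of their $s$-th powers.

Let $\mathbb P_{z,y}$ be the law under which the labels initially in $(z,y]$ have law $\tilde\alpha$. Its density with respect to $\mathbb P$ is $e^{sH}$, where $H=V_0(y)-V_0(z)$. Hence, for $F\ge0$,
$$\mathbb E[F]=\sum_{0\le z<y<N}\mathbb E_{z,y}\big[F/Z^{(s)}\big]. \tag{6.1}$$

Let $c_0=\frac12\min(m,|\langle\log\rho\rangle|)$. Let $\Lambda\ge1$ be the smallest integer such that
$$V_0(z')-V_0(z)\ge c_0|z'-z|-\Lambda\ \ \text{for } z'\le y,\qquad V_0(y)-V_0(y')\ge c_0|y'-y|-\Lambda\ \ \text{for } y'\ge z.$$
Uniformly in $z$, $h$ and $r\ge0$,
$$\sum_{y>z}\mathbb P_{z,y}\big(H\in[h,h+1],\ \Lambda>r\big)\le Ce^{-cr}. \tag{6.2}$$
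Indeed, a violation at distance $i$ from $z$ or $y$ involves $i$ labels. By Chernoff's bound it has probability at most $e^{-c(i+r)}$. Given these labels, the sum over $y$ is bounded by the renewal measure of a unit interval, which is at most $C$ by (A.2). Summing over $i$ proves (6.2).

Call the term indexed by $(z',y')$ *inner* if $z'\le y$ and $y'\ge z$, and *outer* otherwise. Outer terms involve only labels of law $\alpha$. Inner terms satisfy
$$e^{V_0(y')-V_0(z')}\le e^{H+2\Lambda-c_0(|z'-z|+|y'-y|)}. \tag{6.3}$$
Their sum is therefore at most $\min(Ce^{H+2\Lambda},\,C\Lambda^2Z^*)$.

**Lemma 5 (Static tail bounds).** *There is $C_1$ such that the following hold for all $x,r\ge1$.*

(a) $\mathbb P(W_0>x)\le CNx^{-s}+N^Cx^{-2s}$.

(b) *Each of the two quantities*
$$\mathbb P\Big(W_0>x,\ Z^*<\frac x{C_1r^2}\Big),\qquad\sum_{z<y}\mathbb E_{z,y}\big[1/Z^{(s)};\ W_0>x,\ |H-\log x|>r\big]$$
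*is at most $CNx^{-s}e^{-cr}+N^Cx^{-2s}$.*

*Proof.* The bounds are trivial for $x\le2N$. Otherwise use (6.1). On $\{W_0>x\}$, either the outer sum or the inner sum exceeds $x/8$.

In the first case some outer term exceeds $x/(8N^2)$. This has probability at most $N^Cx^{-s}$, and it forces $1/Z^{(s)}\le N^Cx^{-s}$. The total contribution is at most $N^Cx^{-2s}$.

In the second case $Z^*\ge x/(C_1\Lambda^2)$ and $H\ge\log x-C\Lambda$. Since $Z^{(s)}\ge(Z^*)^s\ge e^{sH}$, we get
$$1/Z^{(s)}\le Cx^{-s}\Lambda^{2s}e^{-s(H-\log x)_+}.$$
Sum this bound over $z$, over the values of $\Lambda$ and over unit intervals for $H$, using (6.2). The result is at most $CNx^{-s}$.

In this second case, each event in (b) forces $\Lambda\ge cr$ or $H>\log x+r$. This gives the extra factor $e^{-cr}$. $\square$

Fix an integer $p\ge2s+1$. Integrating (a), we find $\delta_0>0$ such that
$$\mathbb P(W_0>x)\le CNx^{-s},\qquad\mathbb E[W_0^p;W_0\le x]\le CNx^{p-s}\qquad\text{if }N\le x^{\delta_0}. \tag{6.4}$$

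### 6.2 Traps dissolve

**Lemma 6 (Two-time estimate).** *For $\gamma>0$ and $x,r\ge1$,*
$$\mathbb P(W_0>x,\ W_{r/\gamma}>x)\le CNx^{-s}\big(e^{-c\sqrt r}+(Nr)^Cx^{-c}\big).$$

*Proof.* Rescale time so that $\gamma=1$, and define $h$ by $e^h=x/(C_1r^2)$. We may assume that $r$ and $h$ are large. By Lemma 5(b) and stationarity, it suffices to bound the probability that the potential rises by at least $h$ over some interval of $(0,N)$ at time $0$, and over some interval $I'$ of $(0,N)$ at time $r$.

By shortening the first interval, we obtain an interval $I=(z,y]$ with rise $H\in[h,h+b]$. Its length $n$ is at least $h/b$. The probability is therefore at most
$$e^{-sh}\sum_I\sum_{I'}\mathbb P_{z,y}\big(H\in[h,h+b],\ H'-H\ge-b\big), \tag{6.5}$$
where $H'$ is the rise over $I'$ at time $r$.

Condition on the rings. Let $I_r$ be the set of positions at time $r$ of the particles that started in $I$, and put $k=|I_r\triangle I'|$. Then $H'-H$ is a sum of $k$ independent terms. Each is either $\log\rho$ under $\alpha$ or $-\log\rho$ under $\tilde\alpha$. In both cases the exponential moment of order $s/2$ is $q=\langle\rho^{s/2}\rangle<1$. So $H'-H\ge-b$ has probability at most $Cq^k$.

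The remaining tilted labels are independent of these terms. There are $n-j$ of them for some $j\le k$, and their values of $\log\rho$ must add up to within $b(k+1)$ of $h$. Let $g_k(n)$ be the probability of this, summed over $j\le k\wedge n$. By (A.2), $\sum_ng_k(n)\le C(k+1)^2$. Thus $g(n)=\sum_kq^{k/2}g_k(n)$ satisfies $\sum_ng(n)\le C$, and (6.5) is at most
$$CNe^{-sh}\sup_{|I|\ge h/b}\ \sum_{I'}\mathbb E\,q^{|I_r\triangle I'|/2}. \tag{6.6}$$

Let $f(x)=\mathbb P(x\in I_r)$. Apply (A.1) to $I_r\setminus I'$ and to $I'\setminus I_r$, and take the geometric mean of the two bounds. The expectation in (6.6) is then at most $\exp(-c\|1_{I'}-f\|_1)$.

The function $f$ has total mass $n$ and increments at most $C/\sqrt r$. Either $f\le1/2$ everywhere, or $f\in[1/4,1/2]$ on at least $c\sqrt r$ sites. Hence
$$\|1_{I'}-f\|_1\ge\sum_x\min\big(f(x),1-f(x)\big)\ge c\min(\sqrt r,n).$$
For $j<n/2$, two intervals within $\ell^1$-distance $j$ of $f$ must intersect, and their endpoints differ by at most $2j$. So there are at most $C(j+1)^2$ such intervals.

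The sum over $I'$ in (6.6) is therefore at most $Ce^{-c\sqrt r}+CN^2e^{-cn}$. It remains to use $n\ge h/b$ and $e^h=x/(C_1r^2)$. $\square$

### 6.3 The limiting trap

**Lemma 7 (Emergence of $\Phi$).** *There is $\delta_1>0$ with the following property. Let $t\to\infty$ along a sequence with $\gamma t\to u<\infty$ and $(\log t)^2\le N\le t^{\delta_1}$. If $d>0$, assume also that $\log t\to\theta$ modulo $d$. Then*
$$N^{-1}t^s\,\mathbb Ee^{-\mathcal A_t}\to\Phi(u,\theta).$$
*Moreover, $\Phi$ is finite and continuous.*

*Proof.* Consider the measure $\mathfrak m_t=N^{-1}\sum_{z<y}\mathbb P_{z,y}$ on configurations with a marked pair $(z,y)$. Put
$$h=H-\log t,\qquad\hat Z=e^{-sH}Z^{(s)}\ge1,\qquad\hat W(r)=e^{-H}W_{rt},\qquad\hat J=\int_0^1\frac{dr}{\hat W(r)}.$$
By (6.1),
$$N^{-1}t^s\,\mathbb Ee^{-\mathcal A_t}=\int e^{-sh}\exp(-e^{-h}\hat J)\,\hat Z^{-1}\,d\mathfrak m_t. \tag{6.7}$$
This is bounded, by Lemma 4(a) and (6.4).

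*Large $|h|$.* By the same two estimates, $\{W_0\le\eta t\}$ contributes at most $C\eta^{p-s}$ to (6.7). By Lemma 5(b), $\{W_0>\eta t,\ |h|>h_0\}$ contributes at most $C_\eta e^{-ch_0}+o(1)$. It is therefore enough to find the limit on each strip $|h|\le h_0$. If $d>0$, we choose $h_0$ with $\theta\pm h_0\notin d\mathbb Z$. On a strip the integrand is a bounded continuous function of $(h,\hat J,\hat Z)$.

*Localization.* By (6.2), the restriction of $\mathfrak m_t$ to the strip has bounded mass, and $\Lambda$ is tight under it. We have $H/b\le y-z\le(H+\Lambda)/c_0$. Hence $y-z$ tends to infinity and is $O(\log t)$ in measure, and pairs near the ends of $[0,N)$ carry vanishing mass.

Except on a set of mass $N^Ct^{-s/2}$, all outer terms are at most $\sqrt t$. So the outer terms and the summand $N$ in $W$ are negligible in $\hat W(0)$ and $\hat Z$. By (6.3), the inner terms with $\max(|z'-z|,|y'-y|)>k$ are also negligible as $k\to\infty$.

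These bounds extend to all times up to $t$, because (2.2) gives
$$\mathbb E\Big[\sup_{r\le t}e^{V_r(y')-V_r(z')}\,\Big|\,\omega_0\Big]\le Ce^{V_0(y')-V_0(z')}.$$
In addition, $\hat W\ge e^{-bn_*}$ on $[0,1]$, where $n_*$ is the number of rings of bonds $z$ and $y$ up to time $t$. This number is tight.

We may thus restrict the sums defining $\hat Z$ and $\hat W$ to $|z'-z|,|y'-y|\le k$. The resulting errors in $\hat Z$ and $\hat J$ vanish in measure as $t\to\infty$ and then $k\to\infty$.

*Renewal.* Outside an event that concerns only the rings, and whose probability vanishes as $k'\to\infty$, the restricted sums are functions of the labels and rings within distance $k'$ of $z$ and $y$. These two neighborhoods are independent. They have the laws used to define $V^-$ and $V^+$, run for time $\gamma t\to u$.

Given these data, $H$ is a bounded known quantity plus a sum of $y-z-2k'$ independent copies of $\log\rho$ under $\tilde\alpha$. Sum over $y$ and apply (A.2). The distribution of $h+\theta$ converges to $\lambda/m$, whatever the conditioning. Letting $k'$, $k$ and $h_0$ tend to infinity, in this order, identifies the limit of (6.7) as $\Phi(u,\theta)$.

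The convergence holds along every admissible sequence, and every pair $(u,\theta)$ arises from one. A diagonal argument therefore gives the continuity of $\Phi$. $\square$

## 7. Proofs: tail of the regeneration time

We now prove Theorem 4. Fix $K$, and take $\delta>0$ small enough depending on $K$.

**Step 1. Crossing times.** We claim that for $N\le t^\delta$, $\gamma t\le t^\delta$ and large $t$,
$$\mathbb P(\hat T_N>t)\le C_KNt^{-s}(1+\gamma t)^{-K}. \tag{7.1}$$
For $\gamma t\le2$ this follows from Lemma 4(a) and (6.4).

For $u=\gamma t>2$, let $x=u^{-K-s}/\gamma$, so that $x\ge\sqrt t$. If $\hat T_N>t$, then one of the following occurs:

- $W_0\le x$, and the walk does not reach $N$ during $[0,1/\gamma]$;
- $W_{t-1/\gamma}\le x$, and the walk stays below $N$ during $[t-1/\gamma,t]$;
- both $W_0$ and $W_{t-1/\gamma}$ exceed $x$.

By the Markov property, stationarity, Lemma 4(a) and (6.4), each of the first two events has probability at most
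$$C\gamma^pNx^{p-s}\le CNt^{-s}u^{-K}.$$
Lemma 6 gives the same bound for the third event when $\delta$ is small.

**Step 2. From crossing times to blocks.** Take $N=\lfloor t^{\delta/2}\rfloor$. Fix $\eta\in(0,1/4)$ and put $k_\pm=\lfloor(1\pm\eta)N/\mu\rfloor$. By Proposition 1 and Rosenthal's inequality, with probability $1-O(t^{-\infty})$ the reflected walk satisfies $R_1\le\sqrt N$ and $R_{k_-+1}\le N\le R_{k_++1}$. In that case
$$\max_{k\le k_-}\tau_k\le\hat T_N\le\hat T_{\lceil\sqrt N\rceil}+\sum_{k\le k_+}\tau_k. \tag{7.2}$$
If $\gamma t\le t^\delta$, the probability in (7.1) tends to zero. The left inequality in (7.2) then gives
$$(1-\eta-o(1))\,N\nu_\gamma(t)\le\mathbb P(\hat T_N>t)+O(t^{-\infty}). \tag{7.3}$$
This proves (3.1) in that range. If $\gamma t>t^\delta$, put $n=\lfloor\gamma t\rfloor$. Then
$$Q^\gamma(\tau>t)\le C\,\mathbb P(R_1>n)+C\,\mathbb P(\gamma T_n>n)=O(n^{-\infty}),$$
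which also gives (3.1). For bounded $t$, (3.1) is trivial.

**Step 3. Sharp asymptotics.** Take a sequence with $t\to\infty$ and $\gamma t\to u<\infty$, and with $\log t\to\theta$ modulo $d$ if $d>0$. Lemma 7, Lemma 4(b), monotonicity in time and the continuity of $\Phi$ give
$$N^{-1}t^s\,\mathbb P(\hat T_N>rt)\to r^{-s}\Phi(ru,\theta+\log r),\qquad r\in(1/2,2). \tag{7.4}$$

Suppose that $\sum_{k\le k_+}\tau_k>(1+\eta)t$. Then either one summand exceeds $t$, or two summands exceed $\eta t/k_+$. By (3.1), the second possibility has probability at most $C_\eta N^Ct^{-2s}$. By (7.1),
$$\mathbb P\big(\hat T_{\lceil\sqrt N\rceil}>\eta t\big)\le C_\eta\sqrt N\,t^{-s}.$$
The right inequality in (7.2) therefore yields
$$\mathbb P\big(\hat T_N>(1+2\eta)t\big)\le(1+\eta)N\nu_\gamma(t)+o(Nt^{-s}).$$
Combine this with (7.3) and (7.4), and let $\eta\to0$. We obtain $t^s\nu_\gamma(t)\to\Phi(u,\theta)$.

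The bound (3.1) now passes to $\Phi$. Along sequences with $\gamma t\to\infty$, both terms in (3.2) therefore vanish. Every sequence has a subsequence of one of these two kinds, which proves (3.2). $\square$

## 8. Proofs: limit laws

From now on $X$ is again the unreflected walk. Recall that $R_k\le X_t<R_{k+1}$ for $S_k\le t<S_{k+1}$, and that $(R_1,S_1)$ is tight uniformly in the rate.

### 8.1 Speed and diffusivity: proof of Theorem 1

For constant $\gamma>0$, the blocks are i.i.d. and have all moments. The renewal-reward law of large numbers and central limit theorem apply, with
$$\frac1{v(\gamma)}=\frac{Q^\gamma[\tau]}\mu,\qquad\sigma^2(\gamma)=\frac{v(\gamma)}\mu\,Q^\gamma\big[(\ell-v(\gamma)\tau)^2\big]. \tag{8.1}$$
We evaluate $Q^\gamma[\tau^k]/\mu=\int_0^\infty kt^{k-1}\nu_\gamma(t)\,dt$ as $\gamma\to0$.

- If $k>s$, substitute $t=u/\gamma$. By Theorem 4 and dominated convergence, the integral is $(M_k+o(1))\gamma^{s-k}$.
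- If $k=s$, the complement of $[1/\eta,\eta/\gamma]$ contributes $O_\eta(1)$. On that interval, $t^s\nu_\gamma(t)$ is uniformly close to $\Phi(0,\log t)$ when $\eta$ is small. So the integral is asymptotic to $kK_0\log(1/\gamma)$.
- If $k<s$, it converges to its static value, by Lemma 3 and the uniform integrability supplied by (3.1).

Taking $k=1$ gives the speeds. For $s\le2$ we have $v(\gamma)^2Q^\gamma[\tau^2]\to\infty$, while $Q^\gamma[\ell^2]$ stays bounded. Hence $\sigma^2(\gamma)\sim v(\gamma)^3Q^\gamma[\tau^2]/\mu$, which gives the stated variances. For $s>2$, (8.1) converges to its value at $\gamma=0$ by uniform integrability. $\square$

### 8.2 The crossover: proof of Theorem 2

For small $|y|Q^\gamma[\tau]$, expansion of the logarithm and integration by parts give
$$\log Q^\gamma\big[e^{iy(\tau-Q^\gamma[\tau])}\big]=\mu\int_0^\infty iy(e^{iyt}-1)\,\nu_\gamma(t)\,dt+O\big(y^2Q^\gamma[\tau]^2\big). \tag{8.2}$$
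Put $n=\gamma^{-s}/\mu$ and $y=\xi\gamma$. By Theorem 1, $n\gamma^2Q^\gamma[\tau]^2\to0$. By Theorem 4, $\gamma^{-s}\nu_\gamma(u/\gamma)$ converges to $\Pi(u)$ and is dominated by $Cu^{-s}(1+u)^{-3}$. Hence, by (A.3),
$$Y^\gamma_x:=\gamma\sum_{k\le nx}\big(\tau_k-Q^\gamma[\tau]\big)\Longrightarrow Y^\Pi_x$$
as processes. Moreover, $R_k-k\mu=O_{\mathbb P}(\gamma^{-s/2})$, uniformly for $k\le Cn$.

If $s<1$, then $\gamma S_{\lceil nx\rceil}\Rightarrow Y^\Pi_x+M_1x$ and $\gamma^sR_{\lceil nx\rceil}\to x$. The limiting subordinator is strictly increasing, since $\Pi(0+)=\infty$. The inverses therefore converge locally uniformly, which is the claim.

If $s\ge1$, fix $x>0$ and $y\in\mathbb R$. Let $t=x\gamma^{-s}/v$ and $k=\lfloor(x\gamma^{-s}-yv/\gamma)/\mu\rfloor$. Since $v\gamma^{s-1}\to0$, we have $k/n\to x$. Furthermore,
$$R_k=x\gamma^{-s}-(y+o_{\mathbb P}(1))\,v/\gamma,\qquad\gamma(S_k-t)=Y^\gamma_{(k-1)/n}-y+o_{\mathbb P}(1).$$
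Now $\{X_t\ge R_k\}=\{S_k\le t\}$, and $Y^\Pi_x$ has no atoms. Applying this to finitely many pairs $(x,y)$ proves the theorem. $\square$

### 8.3 Polynomial cooling: proof of Theorem 3

**Step 1. Freezing the rate inside a block.** Let $\gamma>0$ be constant. Lemma 4(a) and (5.1) give $\mathbb P(\hat T_N>r)\le N^C(1+r)^{-s}$ for $r\le1/\gamma$. By monotonicity this extends to $r\le N/\gamma$, with a larger $C$. For any rate function $\gamma'\le\gamma$, Lemmas 2 and 3 then yield
$$\|Q^\gamma-Q^{\gamma'}\|_{TV}\le O(N^{-\infty})+N^C\int_0^{N/\gamma}\big(\gamma-\gamma'(r)\big)(1+r)^{-s}\,dr. \tag{8.3}$$
The cooling rate satisfies $\gamma(t)-\gamma(t+r)\le a\gamma(t)r/t$. Taking $N$ to be a small power of $t$, we get
$$\|Q^{\gamma(t)}-Q^{\gamma(t+\cdot)}\|_{TV}\le O(t^{-\infty})+N^C\gamma(t)^{s-1}/t\le Ct^{-1-c}. \tag{8.4}$$
Here and below, constants may depend on $a$, $A$ and $t_0$.

Define the *frozen chain* by drawing $(\ell_k,\tau_k)$ from the constant-rate law $Q^{\gamma(S_k)}$. Since $Q^\gamma(\tau<r)\le Cr$, the expected number of its times $S_k$ in any unit interval is bounded.

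Start the frozen chain from the true pair $(R_j,S_j)$, and couple the two chains step by step. By (8.4), the probability that they ever differ is at most $C\,\mathbb E[1\wedge S_j^{-c}]$, which tends to $0$ as $j\to\infty$. It is therefore enough to treat the frozen chain from an arbitrary starting point.

We also need some regularity of the speed. Apply (8.3) to a constant $\gamma'\in[\gamma/2,\gamma]$. In (8.1), truncate $\ell$ at $N$ and $\tau$ at $N/\gamma$, using (4.1) and (3.1). This gives
$$|v(\gamma)-v(\gamma')|\le \frac{N^C(\gamma-\gamma')+O(N^{-\infty})}{\gamma}.$$
Since $0\le v\le1$, it follows that for every $\eta>0$,
$$|v(\gamma(t+r))-v(\gamma(t))|\le C_\eta\min\big(1,\ t^{\eta-1}(1+r)\big),\qquad t\ge1,\ r\ge0. \tag{8.5}$$

**Step 2. Reduction to a martingale.** Let $L=t^\beta$ if $a<1/s$, and $L=t^{1/s}$ otherwise. In both cases $L/\sqrt t\to\infty$.

Let $\mu_k$ and $m_k$ be the conditional means of $\ell_k$ and $\tau_k$, and put $v_k=\mu_k/m_k=v(\gamma(S_k))$. Let $n$ be the last index with $S_n\le t$. Up to $O(1+\ell_n+\tau_n)$, the variable $\bar X_t$ equals
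$$\sum_{k\le n}(\ell_k-\mu_k)-\sum_{k\le n}v_k(\tau_k-m_k)+\sum_{k\le n}\int_{S_k}^{S_{k+1}}\big(v_k-v(\gamma(r))\big)\,dr. \tag{8.6}$$
The event $\{k\le n\}=\{S_k\le t\}$ is known before block $k$ is drawn, and $\mathbb En=O(t)$. Hence the first sum and $\ell_n$ are $O_{\mathbb P}(\sqrt t)$. By (3.1),
$$\mathbb P(\tau_n>\eta L)\le C\sum_{j\ge0}(\eta L\vee j)^{-s}\to0.$$

We bound the mean absolute value of the last sum in (8.6) using (8.5).

- If $a<1/s$, use $Q^\gamma[\tau^2]\le C\gamma^{s-2}$. The bound is $Ct^{a(2-s)+\eta}$.
- If $a\ge1/s$, use $Q^\gamma[\tau\min(1,x(1+\tau))]\le Cx^{s-1}$ for $x\le1$. The bound is $Ct^{2-s+\eta}$.

For small $\eta$ this is $o(L)$, because $a(2-s)<1$ in the first case and $2-s<1/s$ in the second. Only the middle sum of (8.6) remains.

**Step 3. Characteristic functions.** By (A.4) and (8.2), it suffices to find the limit in probability of $\sum_{k\le n}\chi_t(S_k)$, where
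$$\chi_t(r)=Q^{\gamma(r)}\big[e^{-iy\tau}-1+iy\tau\big],\qquad y=\xi\,v(\gamma(r))/L.$$
The error terms in (8.2) add up to $O_{\mathbb P}(t/L^2)$, which tends to zero.

The differences $\tau_k-m_k$ have uniformly bounded moments of some order larger than one. Also $m_k\to\mu_0/v_0$, where $\mu_0=Q^0[\ell]$. The martingale strong law gives $S_k/k\to\mu_0/v_0$. Therefore, almost surely,
$$t^{-1}\sum_{k\le n}\delta_{S_k/t}\Longrightarrow\frac{v_0}{\mu_0}\,\mathrm{Leb}|_{[0,1]}. \tag{8.7}$$
By (3.1), $t\chi_t(tr)$ is bounded uniformly in $r\in[0,1]$. The limits below are uniform on compact subsets of $(0,1]$.

Let $a<1/s$. Expand $\chi_t$ to second order, and use $Q^\gamma[\tau^2]\sim\mu_0M_2\gamma^{s-2}$ and $Q^\gamma[\tau^3]\le C\gamma^{s-3}$. The remainder in $t\chi_t$ is of order $1/(\gamma(t)L)$, which vanishes because $\beta>a$. Thus
$$t\chi_t(tr)\to-\tfrac12\xi^2v_0^2\,\mu_0M_2A^{s-2}r^{a(2-s)}.$$
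Integration against (8.7) gives $-\xi^2B^2/2$.

Let $a\ge1/s$. Integration by parts, Theorem 4 and dominated convergence give
$$t\chi_t(tr)\to\mu_0\int_0^\infty(-i\xi v_0)\big(e^{-i\xi v_0u}-1\big)\,u^{-s}\,\Phi\big(u\,g(r)\big)\,du,\qquad g(r)=\lim_{t\to\infty}\gamma(tr)\,t^{1/s}.$$
Here $g(r)=Ar^{-1/s}$ if $a=1/s$, and $g\equiv0$ if $a>1/s$. Integration against (8.7) gives the characteristic exponent of $-v_0Y_1^\Pi$, with $\Pi$ as stated. The same computation with $\gamma\equiv0$ identifies the last law with the static one. $\square$

## Appendix A. Classical facts

**Negative correlations.** Consider the rate-one dynamics. Let $I_t$ be the set of positions of the particles that started in a deterministic set $I$. Then $f(x)=\mathbb P(x\in I_t)=\sum_{y\in I}p_t(x-y)$, where the random walk kernel satisfies $p_t\le C/\sqrt t$.

Liggett's inequality [16, Proposition VIII.1.7] and duality give, for finite $B$,
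$$\mathbb P(B\subset I_t)\le\prod_{x\in B}f(x),\qquad \mathbb P(B\cap I_t=\emptyset)\le\prod_{x\in B}(1-f(x)).$$
For $\epsilon\in\{0,1\}$, write $q^\epsilon=1+(q-1)\epsilon$ if $q\ge1$, and $q^\epsilon=q+(1-q)(1-\epsilon)$ if $0<q<1$. Expanding the products yields
$$\mathbb E\,q^{|B\cap I_t|}\le e^{(q-1)\sum_Bf},\qquad\mathbb E\,q^{|B\setminus I_t|}\le e^{(q-1)\sum_B(1-f)}. \tag{A.1}$$
These bounds extend to infinite $B$ by monotone limits.

**(A.2) Renewal theorem** [10, Section XI.9]. Let $\mathcal U$ be the renewal measure of the random walk whose steps are distributed as $\log\rho$ under $\tilde\alpha$. Then $\sup_h\mathcal U([h,h+1])<\infty$. Moreover, $\mathcal U(h+\cdot)\to\lambda/m$ vaguely as $h\to\infty$, where $h\in d\mathbb Z$ if $d>0$.

**(A.3) Skorokhod's theorem** [14, Theorem 16.14]. For row-wise i.i.d. arrays, convergence in law of the row sums implies convergence of the partial sum processes to the corresponding Lévy process.

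**(A.4) Principle of conditioning** [13]. Consider an adapted array, summed up to a finite stopping time. If the product of the conditional characteristic functions at $\xi$ converges in probability to a nonzero constant, then the characteristic function of the sum at $\xi$ converges to the same constant.
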